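\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Delayed means of subsequences of partial sums]{Delayed means and sharp rates for subsequences of partial sums of trigonometric Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'at proved that $\frac1N\sum_{j\le N}S_{n_j}f\to f$ almost everywhere for all $f\in L^1$ if $n_{j+1}\ge(1+j^{-\delta})n_j$ with $0<\delta<1/2$. For every monotone gap condition we determine how short a moving window of indices may replace $1,\dots,N$, and how fast the means approach the corresponding means of de la Vall\'ee-Poussin sums. One necessary and sufficient condition answers both questions. Under G\'at's hypothesis the last $N^\delta\log^2N$ terms suffice, and the rate is $o(N^{-1/2}(\log\log N)^{3/2})$. Neither can be improved.
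\end{abstract}

\maketitle

\section{Introduction and the main theorem}

A problem going back to Zalcwasser \cite{Za} asks for which increasing sequences $(n_j)$ the relation
\begin{equation}\label{ces}
\frac1N\sum_{j=1}^N S_{n_j}f\to f\quad\text{a.e.}
\end{equation}
holds for every integrable $f$. Some averaging is needed. Kolmogorov \cite{Ko} found an integrable function whose partial sums are unbounded almost everywhere, and by Totik \cite{To} and Konyagin \cite{Kon} no subsequence avoids this.

Zalcwasser proved \eqref{ces} for $n_j=j^2$. G\'at \cite{G1} proved it whenever $n_{j+1}\ge(1+j^{-\delta})n_j$ with $0<\delta<1/2$, and later \cite{G2} constructed a sequence for which it fails. He also showed \cite{G3} that logarithmic means converge along convex sequences. Goginava extended the range to $\delta<1$ for the Walsh system \cite{Go1}, proved \eqref{ces} for polynomial sequences \cite{Go2}, and obtained divergence in Orlicz classes \cite{Go3}. All these results concern means over the whole initial segment of indices. Here we ask how much averaging is really needed, and what the rate of convergence is.

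Let $\T=\mathbb R/2\pi\mathbb Z$. Integrals, norms and the measure $|E|$ of a set are normalized so that $|\T|=1$. Put
\[
S_nf(x)=\sum_{|k|\le n}\hat f(k)e^{ikx},\qquad V_{n,d}=\frac1d\sum_{k=n}^{n+d-1}S_k,\qquad V_n=V_{n,n}.
\]
The de la Vall\'ee-Poussin operator $V_n$ has a kernel of $L^1$ norm at most $3$, bounded by $C/(nt^2)$ for $|t|\le\pi$. Moreover, $V_nf\to f$ a.e.\ for $f\in L^1$.

We fix three sequences. The \emph{gaps} satisfy $1\ge\eps_1\ge\eps_2\ge\dots>0$. A sequence $(n_j)$ of positive integers is \emph{admissible} if
\[
n_{j+1}\ge(1+\eps_j)n_j\qquad(j\ge1).
\]
The \emph{window lengths} are integers with $w_1=1$ and $w_N\le w_{N+1}\le w_N+1$. The \emph{norming factors} $b_N>0$ satisfy, for some $\kappa\ge1$,
\begin{equation}\label{reg}
\kappa^{-1}\Big(\frac{w_N}{w_M}\Big)^{1/2}\le\frac{b_N}{b_M}\le\kappa\,\frac{w_N}{w_M}\qquad(M\le N).
\end{equation}
The choice $b_N=w_N$ is always allowed. Set
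\[
Z_Nf=\sum_{j=N-w_N+1}^{N}(S_{n_j}f-V_{n_j}f),\qquad
\Gamma_N=\min\Big\{(b_N\eps_N)^{1/2},\Big(\frac{b_N^2}{w_N}\Big)^{1/3}\Big\}.
\]

\begin{thm}\label{main}
The relation $Z_Nf=o(b_N)$ holds a.e.\ for every admissible sequence and every $f\in L^1(\T)$ if and only if
\begin{equation}\label{crit}
\inf_N b_N\eps_N>0\qquad\text{and}\qquad\sum_{N=1}^\infty\frac{e^{-A\Gamma_N}}{b_N^2}<\infty\quad\text{for some }A>0.
\end{equation}
If \eqref{crit} fails, then $\limsup_N|Z_Nf|/b_N=\infty$ a.e.\ for some admissible sequence and some $f\in L^1(\T)$.
\end{thm}

\begin{cor}\label{delayed}
The delayed means satisfy
\begin{equation}\label{del}
\frac1{w_N}\sum_{j=N-w_N+1}^N S_{n_j}f\to f\quad\text{a.e.}
\end{equation}
for every admissible sequence and every $f\in L^1(\T)$ if and only if $\inf_N w_N\eps_N>0$ and, for some $A>0$,
\[
\sum_N w_N^{-2}\exp\big(-A\min\{(w_N\eps_N)^{1/2},w_N^{1/3}\}\big)<\infty .
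\]
Otherwise they are unbounded a.e.\ for some admissible sequence and some $f\in L^1(\T)$.
\end{cor}

Relation \eqref{del} implies \eqref{ces}, since $\{1,\dots,N\}$ can be tiled by windows from the right. In the weakest case, $w_N=N$, the criterion reduces to $\inf_j j\eps_j>0$.

\begin{cor}\label{power}
Let $\eps_j=aj^{-\delta}$ with $0<a\le1$ and $0\le\delta\le1$. Define $w_N^*$ and $b_N^*$ by the table, with the logarithms evaluated at $N+16$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & w_N^* & b_N^*\\ \hline
\delta=0 & \log^3N & \sqrt N(\log\log N)^{3/2}\\
0<\delta<1/2 & N^\delta\log^2N & \sqrt N(\log\log N)^{3/2}\\
\delta=1/2 & \sqrt N(\log\log N)^2 & \sqrt N(\log\log N)^2\\
1/2<\delta\le1 & N^\delta & N^\delta
\end{array}
\]
For every admissible sequence and every $f\in L^1(\T)$:
\begin{enumerate}
\item[(a)] \eqref{del} holds whenever $\inf_N w_N/w_N^*>0$;
\item[(b)] $\sum_{j\le N}(S_{n_j}f-V_{n_j}f)=o(b_N^*)$ a.e.
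\end{enumerate}
Statement (a) fails for every choice of windows with $w_N=o(w_N^*)$. Statement (b) fails if $b_N^*$ is replaced by any positive sequence that is $o(b_N^*)$.
\end{cor}

The theorem of \cite{G1} is the bound $o(N)$ in (b) for $0<\delta<1/2$. Necessity in our results refers to the class of all admissible sequences. We do not characterize the individual sequences satisfying \eqref{ces}; that problem remains open (see \cite{Go3}). Limit theorems for $\sum\cos n_jx$ under similar gap conditions are due to Takahashi \cite{Ta} and Berkes \cite{Be}, among others, and the exponent $1/2$ is critical there as well.

We outline the proof. From \cite{G1} we take the idea of subtracting $V_{n_j}f$ and combining a Calder\'on--Zygmund decomposition with separation of spectra. We split $S_{n_j}-V_{n_j}$ into a smooth and a rough part. The smooth parts form a convergent singular integral (Section 3). The rough parts are, up to a small error, polynomials with disjoint spectra and exponentially integrable amplitudes (Section 2). A Bernstein-type inequality controls their sums (Section 4). The quantity $\Gamma_N$ comes from balancing the size of the amplitudes against the two regimes of that inequality. Section 5 contains the counterexamples.

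\section{A decomposition lemma}

The positive constants $c,C$ may depend on the three fixed sequences, but on nothing else. We write $X\asymp Y$ for $cY\le X\le CY$. The letter $J$ denotes an interval of integers.

Put $N_0=0$, $N_1=1$, $N_{m+1}=N_m+w_{N_m}$, and for $m\ge1$
\[
B_m=\{j:N_{m-1}<j\le N_m\},\quad
(W_m,\eta_m,\beta_m,\gamma_m)=(w_{N_m},\eps_{N_m},b_{N_m},\Gamma_{N_m}).
\]
Then $\#B_{m+1}=W_m\le W_{m+1}\le2W_m$ and $c\sqrt{W_m}\le\beta_m\le CW_m$. For $N\in B_{m+1}$ we have $w_N\asymp W_m$, $b_N\asymp\beta_m\asymp\beta_{m+1}$ and $\eta_{m+1}\le\eps_N\le\eta_m$. Hence $c\gamma_{m+1}\le\Gamma_N\le C\gamma_m$, and the series condition in \eqref{crit} is equivalent to
\begin{equation}\label{block}
\sum_m W_m\beta_m^{-2}e^{-A\gamma_m}<\infty\quad\text{for some }A>0.
\end{equation}
If $\inf b_N\eps_N>0$, then also $c\le\gamma_m\le CW_m^{1/3}$.

Given an admissible sequence, put $d_j=\lceil\eta_mn_j/16\rceil$ for $j\in B_m$, and write
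\[
S_{n_j}-V_{n_j}=P_j-R_j,\qquad P_j=V_{n_j,d_j}-V_{n_j},\quad R_j=V_{n_j,d_j}-S_{n_j}.
\]
If $d_j=1$, then $R_j=0$. If $d_j\ge2$, then $\eta_mn_j/16\le d_j\le\eta_mn_j/8$. For real $f$,
\begin{equation}\label{Rj}
R_jf=2\operatorname{Re}\big[e^{in_jx}\,k_{d_j}*(fe^{-in_j\cdot})\big],\qquad
k_d(t)=\sum_{l=1}^{d-1}\Big(1-\frac ld\Big)e^{ilt}.
\end{equation}
Summation by parts gives $|k_d(t)|\le C\min(d,|t|^{-1})$ and $|k_d'(t)|\le Ct^{-2}$ for $|t|\le\pi$. Convolution with $k_d$ is a Fej\'er mean of a Riesz projection, so its norm on $L^p$ is at most $Cp$ for $p\ge2$.

Let $\|f\|_1<1$, and let $I$ run over the maximal dyadic arcs on which the mean of $|f|$ exceeds $1$. Then $\sum|I|\le\|f\|_1$. For each integer $n$, averaging $fe^{-in\cdot}$ over these arcs gives the Calder\'on--Zygmund decomposition
\begin{equation}\label{cz}
fe^{-in\cdot}=h+\sum_Ih_I,\qquad |h|\le2,\quad \int h_I=0,\quad\|h_I\|_1\le4|I|,
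\end{equation}
with $h_I$ supported in $I$. Let $x_I$ be the center of $I$, let $3I$ and $5I$ be its concentric dilates, and set
\[
\Omega=\bigcup_I5I,\qquad \mu_I(x)=\frac{|I|^2}{|I|^2+|x-x_I|^2},\qquad\mu=\sum_I\mu_I,
\]
with distances taken on the circle. These objects do not depend on $n$. Clearly $|\Omega|+\|\mu\|_1\le C\|f\|_1$. If $M$ is the Hardy--Littlewood maximal operator, then $\int\mu_I|g|\le C\int_IMg$. By duality, $\|\mu\|_p\le Cp$ for $p\ge2$.

\begin{lem}\label{dec}
Let $\|f\|_1<1$, $n\in\mathbb Z$ and $d\ge2$. There is a function $g$ with $\int e^{c|g|}\le C$ such that, a.e.\ outside $\Omega$,
\[
\big|k_d*(fe^{-in\cdot})-V_dg\big|\le C\sum_{I:\,d|I|>1}(d|I|)^{-1/2}\mu_I .
\]
\end{lem}

\begin{proof}
Let $\phi_I=k_d*h_I$. Since $\int h_I=0$, the bound for $k_d'$ gives $|\phi_I|\le C\mu_I$ outside $3I$. If $d|I|\le1$, the bound $|k_d|\le Cd$ gives the same inequality on $3I$, and we put $\psi_I=0$. If $d|I|>1$, we put $\psi_I=\phi_I1_{3I}$; then $\|\psi_I\|_1\le C|I|\log(2d|I|)$. Define
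\[
g=k_d*h+\sum_I(\phi_I-\psi_I).
\]
We have $|g|\le|k_d*h|+C\mu$. Thus $\|g\|_p\le Cp$ for all $p\ge2$, which yields the exponential integrability.

Since $V_dk_d=k_d$, the difference in the lemma equals $\sum_IV_d\psi_I$. For $d|I|>1$ and $x\notin5I$,
\[
|V_d\psi_I(x)|\le\frac{C\|\psi_I\|_1}{d|x-x_I|^2}\le C\,\frac{\log(2d|I|)}{d|I|}\,\mu_I(x).
\]
The assertion follows.
\end{proof}

\section{The sum of the smooth parts}

We use two classical theorems. The Carleson--Hunt theorem \cite{Ca,Hu} states that $\|\sup_n|S_ng|\|_2\le C\|g\|_2$ and $S_ng\to g$ a.e.\ for $g\in L^2$. Marcinkiewicz's strong summability theorem \cite{Ma} implies that $\frac1n\sum_{k<n}|S_kf-f|\to0$ a.e.\ for $f\in L^1$.

\begin{lem}\label{smooth}
For every admissible sequence and every $f\in L^1$,
\[
\max_{J\subset B_m}\Big|\sum_{j\in J}P_jf\Big|=o(1/\eta_m)\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Put $a_j=\eta_m$ for $j\in B_m$. By Cauchy's criterion it suffices to prove that $\sum_ja_jP_jf$ converges a.e.

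Let $O_s=\{j:2^s\le n_j<2^{s+1}\}$. Since $n_{j+1}-n_j\ge a_jn_j$, we have $\sum_{j\in O_s}a_j\le2$, and the intervals $[n_j,n_j+d_j)$ are disjoint. Also $a_j/d_j\le16/n_j$. So for every $J\subset O_s$,
\begin{equation}\label{oct}
\sum_{j\in J}a_jP_j=\sum_{2^s\le k<2^{s+2}}c_kS_k,\qquad|c_k|\le C2^{-s},\quad\sum_kc_k=0 .
\end{equation}
By Marcinkiewicz's theorem, these operators applied to $f$ tend to $0$ a.e.\ as $s\to\infty$, uniformly in $J$. It remains to prove the a.e.\ convergence of $\sum_sL_s*f$, where $L_s$ is the kernel of \eqref{oct} for $J=O_s$.

The coefficients $\hat L_s(\xi)=\sum_{k\ge|\xi|}c_k$ are bounded, vanish unless $2^s<|\xi|<2^{s+2}$, and have first differences $O(2^{-s})$. By Parseval's identity, $\|L_s\|_2\le C2^{s/2}$ and $\|(1-e^{it})L_s\|_2\le C2^{-s/2}$. The Cauchy--Schwarz inequality gives $\|L_s\|_1\le C$ and $\int_{|t|>r}|L_s|\le C(2^sr)^{-1/2}$. Bernstein's inequality then gives $\|L_s'\|_1\le C2^s$.

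Assume $\|f\|_1<1$ and use \eqref{cz} with $n=0$. The last two estimates imply
\[
\sum_s\int_{\T\setminus3I}|L_s*h_I|\le C|I|\sum_s\min\{2^s|I|,(2^s|I|)^{-1/2}\}\le C|I| .
\]
Thus $\sum_sL_s*(f-h)$ converges absolutely a.e.\ outside $\Omega$. The functions $L_s*h$ with even $s$ are consecutive disjoint blocks of the Fourier series of an $L^2$ function, so their sum converges a.e. The same holds for odd $s$.

The series therefore converges outside a set of measure at most $5\|f\|_1$. For general $f$, apply this to $f/\lambda$ and let $\lambda\to\infty$.
\end{proof}

\section{The sum of the rough parts}

Let $E_t$ denote averaging over the dyadic arcs of rank $t$, that is, of measure $2^{-t}$, and let $E_\infty$ be the identity. We use the John--Nirenberg inequality \cite{JN} in the following form. If $E_t|g-E_tg|^2\le B^2$ for all $t\ge s$, then $E_s\exp(c|g-E_sg|/B)\le C$.

\begin{lem}\label{tail}
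Let $0<\eta\le1$, and let $\nu_1,\nu_2,\dots$ be at most $W$ positive integers with $\nu_{j+1}\ge(1+\eta)\nu_j$. Let $F_j$ be polynomials with $|F_j|\le1$ and spectrum in $\Lambda_j=[(1-\eta/4)\nu_j,(1+\eta/4)\nu_j]$. Then for $y>0$
\[
\Big|\Big\{\max_l\Big|\sum_{j\le l}F_j\Big|>y\Big\}\Big|\le C\,\frac W{y^2}\exp\Big(-c\min\Big\{\frac{y^2}W,\eta y\Big\}\Big).
\]
\end{lem}

\begin{proof}
Write $q=1/\eta$ and $F=\sum F_j$. For $l>j$ we have
\begin{equation}\label{sep}
\operatorname{dist}(\Lambda_j,\Lambda_l)\ge(l-j)\eta\nu_j/4 .
\end{equation}
Hence $\|F\|_2^2\le W$, and the sums $\sum_{j\le l}F_j$ are Fourier partial sums of $F$. If the minimum in the exponent is bounded, the lemma follows from the Carleson--Hunt and Chebyshev inequalities. So we may assume that $y\ge C_0\max(q,\sqrt W)$, with $C_0$ a large constant.

\textbf{Comparison with a martingale.} Each interval $[2^s,2^{s+1})$ contains at most $2q$ of the $\nu_j$. By Bernstein's inequality, $|F_j'|\le2\nu_j$. By Bohr's inequality, a polynomial bounded by $1$ with spectrum in $[\lambda,\infty)$ has a primitive bounded by $C/\lambda$. Summing geometric series, we get
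\begin{equation}\label{lowhigh}
\operatorname*{osc}_{\Delta}\sum_{\nu_j<2^t}F_j\le Cq,\qquad\Big|E_t\sum_{\nu_j\ge2^t}F_j\Big|\le Cq,
\end{equation}
where $\Delta$ is any dyadic arc of rank $t$. Thus the maximum in the lemma is at most $F^*+Cq$, where $F^*=\sup_t|E_tF|$. It suffices to estimate $|\{F^*>y/2\}|$.

For $s\le t\le\infty$ let $n(s,t)=\#\{j:2^s\le\nu_j<2^t\}$. We claim that
\begin{equation}\label{bmo}
E_s|E_tF-E_sF|^2\le C\big(q^2+n(s,t)\big).
\end{equation}
By \eqref{lowhigh}, it is enough to bound $E_s|H|^2$, where $H=\sum_{2^s\le\nu_j<2^t}F_j$. On an arc of rank $s$ we have $E_s|H|^2\le C\int|H|^2\Phi$, where $\Phi$ is the Fej\'er kernel of degree $2^s-1$ centered at the midpoint of the arc. Each integral $\int F_j\overline{F_l}\Phi$ has modulus at most $1$. By \eqref{sep}, for a given $j$ it is nonzero for at most $4q2^s/\nu_j$ indices $l>j$. Since $\sum_{\nu_j\ge2^s}2^s/\nu_j\le Cq$, this proves \eqref{bmo}.

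\textbf{Case 1: $W\le q^2$.} Consider the maximal dyadic arcs $\Delta$ on which the mean of $|F|$ exceeds $y/8$. They are proper arcs of total measure at most $64W/y^2$, they cover $\{F^*>y/2\}$, and the mean of $|F|$ on each is at most $y/4$. By \eqref{bmo}, the John--Nirenberg inequality applies to $F$ with $B=Cq$. With Doob's maximal inequality it gives
\[
|\Delta\cap\{F^*>y/2\}|\le C|\Delta|e^{-cy/q}.
\]
Summing over $\Delta$ finishes this case.

\textbf{Case 2: $W>q^2$.} Let $q\le B\le\sqrt W$. Choose $0=s_0<\dots<s_r=\infty$ with $n(s_i,s_{i+1})\le3B^2$ and $r\le2W/B^2$. By \eqref{bmo} and the John--Nirenberg inequality,
\[
E_{s_i}\exp\big(c|E_{s_{i+1}}F-E_{s_i}F|/B\big)\le C .
\]
Since $E_0F=0$, successive conditioning gives $\int e^{c|F|/B}\le C^r$. By Doob's inequality,
\[
|\{F^*>y/2\}|\le\exp(C_1W/B^2-c_1y/B).
\]
Take $B=\max\{q,\,2C_1W/(c_1y)\}$, which is at most $\sqrt W$ if $C_0$ is large. The bound becomes $\exp(-c\min\{y^2/W,\eta y\})$. In the present case the minimum is at least $y/\sqrt W$, so halving $c$ provides the factor $CW/y^2$.
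\end{proof}

\begin{lem}\label{rough}
Suppose that \eqref{crit} holds. For every admissible sequence and every $f\in L^1$,
\[
\rho f:=\limsup_{m\to\infty}\frac1{\beta_m}\max_{J\subset B_m}\Big|\sum_{j\in J}R_jf\Big|=0\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
We may take $f$ real. Assume first that $\|f\|_1<1$. If $d_j\ge2$, let $g_j$ be given by Lemma \ref{dec} with $n=n_j$ and $d=d_j$. If $d_j=1$, let $g_j=0$. Put $F_j=e^{in_jx}V_{d_j}g_j$.

Within $B_m$ the $n_j$ grow by a factor of at least $1+\eta_m$, and $d_j\asymp\eta_mn_j$ when $d_j\ge2$. So for each $I$ the sum of $(d_j|I|)^{-1/2}$ over the $j\in B_m$ with $d_j|I|>1$ is at most $C/\eta_m\le C\beta_m$. By \eqref{Rj} and Lemma \ref{dec},
\begin{equation}\label{err}
\sum_{j\in B_m}|R_jf-2\operatorname{Re}F_j|\le C\beta_m\mu\quad\text{a.e.\ outside }\Omega .
\end{equation}

Fix $D\ge1$ and put $\tau=D\gamma_m$. For $j\in B_m$ split $F_j=F_j'+F_j''$ according to
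\[
g_j=g_j1_{\{|g_j|\le\tau\}}+g_j1_{\{|g_j|>\tau\}}.
\]
Both parts have spectrum within distance $\eta_mn_j/4$ of $n_j$. Moreover $|F_j'|\le3\tau$ and $\|F_j''\|_2^2\le Ce^{-c\tau}$. Orthogonality and the Carleson--Hunt inequality give
\[
\Big|\Big\{\max_{J\subset B_m}\Big|\sum_{j\in J}F_j''\Big|>\beta_m\Big\}\Big|\le CW_m\beta_m^{-2}e^{-cD\gamma_m}.
\]
Apply Lemma \ref{tail} to $F_j'/(3\tau)$ with $y=D\beta_m/\gamma_m$. By the definition of $\gamma_m$, both $y^2/W_m$ and $\eta_my$ are at least $D\gamma_m$. Hence
\[
\Big|\Big\{\max_{J\subset B_m}\Big|\sum_{j\in J}F_j'\Big|>6D^2\beta_m\Big\}\Big|\le CW_m\beta_m^{-2}\gamma_m^2e^{-cD\gamma_m}.
\]
By \eqref{block}, both bounds are summable in $m$ for a large $D$ independent of $f$. The Borel--Cantelli lemma and \eqref{err} give $\rho f\le C(1+\mu)$ a.e.\ outside $\Omega$. Thus $|\{\rho f>C_2\}|\le C\|f\|_1$ for a constant $C_2$.

The functional $\rho$ is homogeneous, and it does not change when a polynomial $P$ is subtracted from $f$. For arbitrary $f$ and $\lambda>0$ we obtain $|\{\rho f>C_2\lambda\}|\le C\|f-P\|_1/\lambda$ whenever $\|f-P\|_1<\lambda$. Let $P\to f$ in $L^1$, and then $\lambda\to0$.
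\end{proof}

\section{Two constructions of divergence}

Call an admissible sequence \emph{bad} if for every $A>0$ there is a function $g$ with
\[
\|g\|_1\le3,\qquad\big|\{\sup_N|Z_Ng|/b_N>A\}\big|\ge1/6 .
\]
In the next proof, the device of dilating a polynomial and clustering the $n_j$ near multiples of the dilation factor is the one used in \cite{Go3}; see also \cite{G2}.

\begin{lem}\label{bad1}
If $\inf b_N\eps_N=0$, there is a bad sequence.
\end{lem}

\begin{proof}
We build the sequence in stages $A=1,2,\dots$. At each stage we choose $N$ beyond the indices already used, with $b_N\eps_N$ as small as we need. We continue the sequence up to the index $N$ by doubling, and then place further terms at a large scale $Q\ge2n_N$. By \eqref{reg}, either $b_N/w_N\to0$ or $b_N\asymp w_N$.

\textbf{Case 1: $b_N/w_N\to0$.} Choose $N$ so that $h=\lceil Ab_N\rceil$ satisfies $h\le w_N$ and $h\eps_N\le1/100$. Let $Q$ be a large multiple of $5$, and put
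\[
n_{N+l}=Q+(l-1)\lceil2\eps_NQ\rceil\in[Q,1.1Q]\qquad(1\le l\le h).
\]
Let $g(x)=e^{6iQx/5}$. Then $(V_n-S_n)g=\lambda_ng$, where $\lambda_n\ge0$ for all $n$ and $\lambda_n\ge4/5$ for $n\in[Q,1.1Q]$. Hence $|Z_{N+h}g|\ge4h/5\ge cAb_{N+h}$ everywhere.

\textbf{Case 2: $b_N\asymp w_N$.} Kolmogorov's example yields an integer $K$ and a polynomial $P$ with $\|P\|_1\le1$ such that $\max_{1\le k\le K}|S_kP-V_kP|>A$ on a set of measure at least $1/2$. Let $H\ge2$ be an integer, and put $M_0=N$ and $M_k=M_{k-1}+Hw_{M_{k-1}}$. Then $w_{M_k}\le(H+1)w_{M_{k-1}}$, so $M_K-N\le(H+1)^Kw_N$.

If $w_N\eps_N$ is small enough and $Q$ is large, we can place the $n_j$ with $M_{k-1}<j\le M_k$ in $[kQ,kQ+Q/H]$, for $1\le k\le K$, with all consecutive differences at least $(K+1)Q\eps_N$. This respects admissibility.

Let $g(x)=P(Qx)$ and $\Sigma=\sum_l|\hat P(l)|$. For every $n$ we have $|(S_n-V_n)g|\le\Sigma$. For $n\in[kQ,kQ+Q/H]$,
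\[
(S_n-V_n)g(x)=(S_kP-V_kP)(Qx)+O(\Sigma/H).
\]
At most a fraction $1/(H+1)$ of the window ending at $M_k$ lies outside $(M_{k-1},M_k]$. Thus
\[
Z_{M_k}g(x)/w_{M_k}=(S_kP-V_kP)(Qx)+O(\Sigma/H),
\]
and it suffices to take $H$ large in terms of $\Sigma$.
\end{proof}

The second construction needs sine sums for which Lemma \ref{tail} is essentially sharp.

\begin{lem}\label{sines}
Suppose that $\inf b_N\eps_N>0$. For each $m$ there are odd positive integers $u_{m,1},\dots,u_{m,W_m}$ with $u_{m,l+1}\ge(1+\eta_m)u_{m,l}$ such that $U_m(\theta)=\sum_l\sin u_{m,l}\theta$ satisfies
\[
p_m:=\big|\{|U_m|>c\beta_m/\gamma_m\}\big|\ge cW_m\beta_m^{-2}e^{-C\gamma_m}.
\]
\end{lem}

\begin{proof}
We drop the index $m$. Take odd numbers $v_1<\dots<v_h$, $h\le W$, with consecutive ratios at least $1+\eta$, and let $Y(\theta)=\sum_l\sin v_l\theta$. For a large odd $R$, let the $u_l$ be the first $W$ terms of
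\[
v_1,\dots,v_h,\ Rv_1,\dots,Rv_h,\ R^2v_1,\dots
\]
Put $T=\lfloor W/h\rfloor$. As $R\to\infty$, the vector $(\theta,R\theta,\dots,R^T\theta)$ converges in law to the uniform distribution on $\T^{T+1}$. So $U$ converges in law to a sum $X=X_1+\dots+X_T+X'$ of independent symmetric variables, where each $X_t$ is distributed as $Y$. It suffices to prove the estimate for $X$.

Suppose that $\gamma=(\beta^2/W)^{1/3}$. Take $h=v_1=1$ and $s=\min(W,\lceil\gamma\rceil)\asymp\gamma$. Divide the $W$ summands into $s$ groups of at least $W/(2s)$ terms. By symmetry and the Paley--Zygmund inequality, each group sum exceeds $c\sqrt{W/s}$ with probability at least $c$. Hence $X>c\sqrt{Ws}$ with probability at least $c^s$. This suffices, because $\sqrt{W\gamma}=\beta/\gamma$ and $W/\beta^2\le C$.

Suppose that $\gamma=(\beta\eta)^{1/2}$. Take $h=\min(W,\lceil\gamma/\eta\rceil)$, so that $h\asymp\gamma/\eta=\beta/\gamma$. Put $v_1=4\lceil1/\eta\rceil+1$, and let $v_{l+1}$ be the least integer congruent to $1$ modulo $4$ that is at least $(1+\eta)v_l$. Then $v_{l+1}\le(1+2\eta)v_l$, so $v_h\le C\eta^{-1}e^{C\gamma}$. For $|t|\le1/v_h$,
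\[
Y(\pi/2+t)=\sum_l\cos v_lt>h/2 .
\]
Thus each event $\{|X_t|>h/2\}$ has probability at least $c\eta e^{-C\gamma}$. By L\'evy's inequality for sums of independent symmetric variables,
\[
\mathbb P(|X|>h/2)\ge\tfrac12\,\mathbb P\big(\max_t|X_t|>h/2\big)\ge c\min\{1,T\eta e^{-C\gamma}\}.
\]
Finally, $T\eta\ge cW\eta^2/\gamma=cW\gamma^3/\beta^2\ge cW/\beta^2$.
\end{proof}

The test measure below, made of nearly equidistant point masses with prescribed phases, goes back to Kolmogorov's construction; compare also \cite{Kon}.

\begin{lem}\label{bad2}
If $\inf b_N\eps_N>0$ and \eqref{block} fails, there is a bad sequence.
\end{lem}

\begin{proof}
Put $n_1=Q_0=1$. Inductively, let $Q_m$ be a common multiple of $m!$ and $2Q_{m-1}$ with
\begin{equation}\label{Q}
Q_m\ge m^2N_{m+1}n_{N_m}^2,
\end{equation}
and set $n_{N_m+l}=Q_mu_{m,l}$ for $1\le l\le W_m$. This sequence is admissible, since $\eps_j\le\eta_m$ for $j\ge N_m$.

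\textbf{Choice of the blocks.} By Lemma \ref{sines}, $\sum_mp_me^{-A\gamma_m}=\infty$ for every $A$. Fix an integer $A\ge3$. There is an integer $k\ge1$ with
\[
\sum_{m:\,\lceil\gamma_m\rceil=k}p_m>3\cdot2^{Ak},
\]
for otherwise $\sum_mp_me^{-A\gamma_m}$ would converge. Put $K=2^{Ak}$. Since $p_m\le1$, there are disjoint finite sets $\mathcal M_0,\dots,\mathcal M_{K-1}$ of indices $m\ge K$ with $\gamma_m\le k$ such that $\sum_{m\in\mathcal M_r}p_m\ge1$ for each $r$.

\textbf{The test measure.} For $0\le r,a<K$, let $s_r(a)=1$ if $r-a$ is congruent modulo $K$ to one of $0,\dots,K/2-1$, and $s_r(a)=-1$ otherwise. Define
\[
y_a=\frac{2\pi a}K+\sum_{r:\,s_r(a)=-1}\ \sum_{m\in\mathcal M_r}\frac\pi{Q_m},\qquad\sigma=\frac1K\sum_{a=0}^{K-1}\delta_{y_a},
\]
and let $I_r=[2\pi(r+\frac14)/K,\,2\pi(r+\frac34)/K)$. We have $0\le y_a-2\pi a/K\le\pi/(4K)$. So a point $x\in I_r$ is at distance at least $c/K$ from every $y_a$, and $\cot\frac{x-y_a}2$ has the sign $s_r(a)$. Moreover,
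\[
L(x):=\frac1K\sum_a\Big|\cot\frac{x-y_a}2\Big|\ge c\log K\ge cAk .
\]

Let $m\in\mathcal M_r$, $x\in I_r$ and $n=Q_mu_{m,l}$. The divisibility conditions and the oddness of $u_{m,l}$ give $e^{iny_a}=s_r(a)+O(n/Q_{m+1})$. The Dirichlet kernel equals $\sin nt\cot(t/2)+\cos nt$, and $\sum_as_r(a)=0$. Therefore
\[
S_n\sigma(x)=L(x)\sin nx+O(Kn/Q_{m+1}),\qquad V_n\sigma(x)=O(K^2/Q_m).
\]
By \eqref{Q} and $K\le m$, the errors sum to $O(1)$ over $B_{m+1}$. The window ending at $N_{m+1}$ contains $B_{m+1}$, so
\begin{equation}\label{Zm}
G_m(x):=Z_{N_{m+1}}\sigma(x)=L(x)U_m(Q_mx)+H_m(x)+O(1),
\end{equation}
where $H_m$ collects the terms with $j\le N_m$.

\textbf{The set of large values.} Let $\mathcal A_m$ be the partition of $[0,2\pi)$ into $Q_m$ equal arcs. These partitions are nested, and $I_r$ is a union of arcs of $\mathcal A_m$ for $m\ge K$. The derivative of $(S_n-V_n)\sigma$ is $O(n^2)$. Hence, by \eqref{Q}, $H_m$ oscillates by $O(1)$ on the arcs of $\mathcal A_m$, and $G_m$ oscillates by $O(1)$ on those of $\mathcal A_{m+1}$.

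Take an arc $\Delta\in\mathcal A_m$ inside $I_r$, and pair its points $x$ and $x'=x\pm\pi/Q_m$. Since $U_m(\theta+\pi)=-U_m(\theta)$, formula \eqref{Zm} gives
\[
G_m(x)-G_m(x')=(L(x)+L(x'))U_m(Q_mx)+O(1).
\]
As $\gamma_m\le k$ and $\beta_m\ge c$, it follows that $|G_m|\ge(cA-C)\beta_m$ on a subset of $\Delta$ of measure at least $p_m|\Delta|/2$. After increasing $C$, we may take this subset to be a union of arcs of $\mathcal A_{m+1}$.

Treat the indices $m\in\mathcal M_r$ in increasing order. The part of $I_r$ lying in none of these subsets has measure at most
\[
|I_r|\prod_{m\in\mathcal M_r}(1-p_m/2)\le e^{-1/2}|I_r| .
\]
Since $b_{N_{m+1}}\asymp\beta_m$, a maximum of finitely many $|Z_N\sigma|/b_N$ is at least $cA-C$ on a set of measure at least $(1-e^{-1/2})/2>1/6$. For large $n$, the polynomial $g=V_n\sigma$ has $\|g\|_1\le3$ and $Z_Ng=Z_N\sigma$ for these $N$. As $A$ was arbitrary, the sequence is bad.
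\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{crit} holds. Since $1/\eta_m\le C\beta_m$, Lemmas \ref{smooth} and \ref{rough} give
\[
\omega_m:=\frac1{\beta_m}\max_{J\subset B_m}\Big|\sum_{j\in J}(S_{n_j}f-V_{n_j}f)\Big|\to0\quad\text{a.e.}
\]
Let $N\in B_m$ with $m\ge2$, and put $s=N-w_N$. Suppose that $B_l$, $l<m$, meets the window $(s,N]$. Then $s<N_l<N$, and
\[
W_l\ge w_N-(N-N_l)=N_l-s .
\]
So $N_{l+1}-s\ge2(N_l-s)$. Iterating this inequality, we obtain
\[
W_l\le N_{l+1}-s\le2^{l+1-m}(N_m-s)\le2^{l+2-m}W_m .
\]
By \eqref{reg}, $\beta_l\le C2^{(l-m)/2}b_N$, and this is also true for $l=m$. Therefore
\[
|Z_Nf|\le Cb_N\sum_{l\le m}2^{(l-m)/2}\omega_l=o(b_N)\quad\text{a.e.}
\]

Suppose that \eqref{crit} fails. Lemma \ref{bad1} or Lemma \ref{bad2} provides a bad sequence, for which $\sup_N|Z_Nf|/b_N$ is not of weak type $(1,1)$. Stein's theorem \cite[Theorem 1]{St} states the following for bounded translation invariant operators $T_N$ on $L^1(\T)$: if for every $f\in L^1$ we have $\limsup_N|T_Nf|<\infty$ on a set of positive measure, then $\sup_N|T_Nf|$ is of weak type $(1,1)$. Applying it to $T_N=Z_N/b_N$, we obtain $f\in L^1$ with $\limsup_N|Z_Nf|/b_N=\infty$ a.e.
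\end{proof}

\begin{proof}[Proof of Corollary \ref{delayed}]
The sequence $N-w_N$ is nondecreasing, so it either tends to infinity or is eventually constant. In both cases delayed means preserve limits. Hence the delayed means of $V_{n_j}f$ tend to $f$ a.e. Now take $b_N=w_N$ in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
For (a), take $b_N=w_N\ge cw_N^*$. Then $\inf b_N\eps_N>0$. If $\delta<1/2$, then $\Gamma_N\ge c\log N$. If $\delta=1/2$, then $\Gamma_N\ge c\log\log N$ and $b_N^2\ge cN$. If $\delta>1/2$, then $\sum b_N^{-2}<\infty$. In each case \eqref{crit} holds.

Now let $w_N=o(w_N^*)$. For every $A$, the terms of the series in \eqref{crit} are at least $N^{-2\delta-o(1)}$ if $\delta<1/2$, and at least $N^{-1}(\log N)^{-o(1)}$ if $\delta=1/2$. If $\delta>1/2$, then $w_N\eps_N\to0$. So \eqref{crit} fails.

For (b), take $w_N=N$ and $b_N=b_N^*$. If $\delta\le1/2$, then $\Gamma_N\ge c\log\log N$ and $b_N^2\ge N$. If $\delta>1/2$, then $\sum b_N^{-2}<\infty$. Also $\inf b_N\eps_N>0$, so \eqref{crit} holds.

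Finally, let $0<b_N'=o(b_N^*)$. Put
\[
\phi_N=\sup_{M\ge N}\frac{b_M'}{b_M^*},\qquad b_N=\sqrt N\max_{M\le N}\frac{\phi_Mb_M^*}{\sqrt M}\ge b_N' .
\]
Since $b_N^*/\sqrt N$ increases to infinity, $b_N/b_N^*$ decreases to $0$. Also $b_N/\sqrt N$ is nondecreasing, so \eqref{reg} holds with $w_N=N$. If $\delta\le1/2$, then $\Gamma_N=o(\log\log N)$ and the series in \eqref{crit} diverges for every $A$. If $\delta>1/2$, then $b_N\eps_N\to0$. Theorem \ref{main} gives a counterexample for $(b_N)$, and hence for $(b_N')$.
\end{proof}

\end{document}
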